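\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-negatively Curved Orbifolds with Torus Actions]{Non-negatively Curved Orbifolds with Isotropy-Maximal Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivariant diffeomorphism, the closed Riemannian orbifolds of non-negative sectional curvature that carry an isometric, isotropy-maximal torus action. Nothing is assumed about orientability or the fundamental group. Each such orbifold is the quotient of a product of spheres by an almost free linear action of a compact abelian group. In particular, its orbifold fundamental group is abelian, and if its first Betti number vanishes, then the rank of the torus is at most two thirds of the dimension.
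\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about spaces of non-negative sectional curvature has been found under an assumption of symmetry. Orbifolds enter this subject naturally: they appear as soon as one divides a manifold by an almost free action, and they inherit its lower curvature bound.

Suppose that a torus $T=T^k$ acts effectively on an $n$-dimensional orbifold, and let $d=n-k$ be the cohomogeneity. Every isotropy group has dimension at most $d$, and the action is called {\em isotropy-maximal} if this value is attained. For $n=2k$, this says that there is a fixed point.

For simply connected manifolds of non-negative curvature, isometric actions of this kind are well understood. Wiemeler \cite{W1} for $n=2k$, and Escher and Searle \cite{ES} in general, showed that the manifold is a free linear torus quotient of a product of spheres. Torus manifolds that are not simply connected are also treated in \cite{W1}. Both papers rest on the double disk bundle theorem of Spindeler \cite{Sp}, which is a theorem about manifolds.

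Less is known about orbifolds. In positive curvature, the underlying spaces of those of maximal symmetry rank were determined by Harvey and Searle \cite{HS}, and a classification up to equivariant diffeomorphism was recently obtained by Nienhaus and Wulle \cite{NW}. Beyond positive curvature, the available results are rational. Galaz-Garc\'ia, Kerin, Radeschi, and Wiemeler \cite{GKRW} found the equivariant rational homotopy types of simply connected, rationally elliptic torus orbifolds, and Goertsches and Wiemeler \cite{GW} found the rational cohomology rings of non-negatively curved GKM$_4$ orbifolds. To our knowledge, the classification of non-negatively curved orbifolds with an isotropy-maximal action has remained open, even up to homeomorphism and even for $n=2k$. Theorem \ref{main} below solves this problem up to equivariant diffeomorphism.

Throughout the Introduction, $\OO^n$ is a closed, connected, effective Riemannian orbifold of non-negative sectional curvature, on which $T=T^k$ acts effectively, isometrically, and isotropy-maximally. Our main tool describes the action near every orbit. Here $V_x$ is the slice at $x$, and $G_x$ is the extension of the isotropy group $T_x$ by the local group of the orbifold.

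\begin{theoremlet}\label{local}
For every $x\in\OO$ there is an orthogonal splitting $V_x=\C^s\oplus\R^{d-s}$ in which $G_x=T^s\times\Lambda$, where $T^s$ acts coordinatewise on $\C^s$ and $\Lambda$ is a group of diagonal sign changes of $\R^{d-s}$.
\end{theoremlet}

We next determine the orbit space. View $S^{2a}\subset\C^a\oplus\R$ and $S^{2b+1}\subset\C^{b+1}$, and put $\Sigma^a=S^{2a}/T^a$ and $\Delta^b=S^{2b+1}/T^{b+1}$. Changing the sign of the real coordinate defines the {\em standard reflection} of $\Sigma^a$, which exchanges its two vertices.

\begin{theoremlet}\label{quotient}
The orbit space $\OO/T$ is a Riemannian orbifold, isometric to the quotient of a Riemannian product $P_1\times\cdots\times P_m$ by a finite group $\Gamma$. Each $P_i$ is diffeomorphic to some $\Sigma^a$ or $\Delta^b$, in such a way that every element of $\Gamma$ becomes a product of standard reflections.
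\end{theoremlet}

To state the classification, consider a product of round spheres
\begin{equation}\label{Z}
\ZZ=\prod_{i=1}^{r}S^{2a_i}\times\prod_{j=1}^{m-r}S^{2b_j+1},\qquad a_i,b_j\geq1 .
\end{equation}
Let $q$ be the number of complex coordinates. The torus $T^q$ rotates these, and $\{\pm1\}^r$ changes the signs of the real ones. Choose a subgroup $\Gamma\subset\{\pm1\}^r$, put $A=T^q\times\Gamma$, and choose a homomorphism $\varphi\colon A\to T$ whose kernel acts almost freely on $\ZZ$. We call
\begin{equation}\label{model}
T\times_A\ZZ=(T\times\ZZ)\big/\big((t,z)\sim(t\varphi(a)^{-1},az)\big)
\end{equation}
a {\em linear model}. It is a closed orbifold, it is non-negatively curved by O'Neill's formula, and $T$ acts on it isotropy-maximally with cohomogeneity $\sum a_i+\sum b_j$.

\begin{theoremlet}\label{main}
The orbifold $\OO$ is $T$-equivariantly diffeomorphic to a linear model.
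\end{theoremlet}

\begin{corollarylet}\label{rank}
The following hold:
\begin{enumerate}
\item The group $\pi_1^{\mathrm{orb}}(\OO)$ is abelian, and $3k\leq 2n+b_1(\OO)$.
\item If $b_1(\OO)=0$, then $\OO$ is equivariantly diffeomorphic to $\ZZ/H$, where $H=\ker\varphi$, and
\begin{equation}\label{defect}
2n-3k=\sum_i a_i+\sum_j(b_j-1)+\dim H .
\end{equation}
\item If $\pi_1^{\mathrm{orb}}(\OO)$ is trivial, then $H$ is a torus, and the spheres can be taken to have dimension at least three.
\end{enumerate}
\end{corollarylet}

In particular, if the underlying space of $\OO$ is simply connected, then $k\leq\lfloor 2n/3\rfloor$, with equality exactly when the right side of Display \eqref{defect} is at most two. This is the orbifold form of the Maximal Symmetry Rank Conjecture, as stated in \cite{ES}, for isotropy-maximal actions. Part 1 should be compared with a recent theorem of Wiemeler \cite{W3}. For almost non-negatively curved manifolds with an isotropy-maximal action, not necessarily isometric, he finds an abelian subgroup of bounded index in the fundamental group.

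The metric splitting in Theorem \ref{quotient} also shows that, for isotropy-maximal actions, one point of positive curvature leads to the same spaces as in \cite{NW}.

\begin{corollarylet}\label{quasi}
If $n\geq2$ and all sectional curvatures are positive at some point, then $\OO$ is equivariantly diffeomorphic to a finite linear quotient of a sphere or of a weighted complex projective space.
\end{corollarylet}

\begin{remark}
The group $\Gamma$ can be non-trivial even when the underlying space is simply connected. An example is the quotient of $S^2\times S^2$ by the simultaneous reflection in both equators. Its orbit space under $T^2$ is a bigon with an interior cone point.
\end{remark}

No disk bundle decomposition of $\OO$ is used. Theorem \ref{local} comes from averaging, over $G_x$, the directions from $x$ to the fixed point components of codimension two. The proof does use smoothness, and it leaves open the corresponding problem for general Alexandrov spaces.

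\subsection{Organization}
Section \ref{s2} fixes notation and collects the results we quote. Theorem \ref{local} is proved in Section \ref{s3}, and Theorem \ref{quotient} in Section \ref{s4}. In Section \ref{s5} we recover $\OO$ from its orbit space, which gives Theorem \ref{main} and its corollaries.

\section{Preliminaries}\label{s2}

Our reference for Riemannian orbifolds is Kleiner and Lott \cite{KL}. Orbifolds are connected and effective, and closed orbifolds may have mirrors. Tangent vectors are taken in orbifold charts. Geodesics are curves with compatible geodesic lifts to the charts, so in a closed orbifold they extend to all of $\R$. Jacobi field arguments are carried out in a chain of charts along the geodesic.

\subsection{Torus Actions on Orbifolds}
Let $T=T^k$ act effectively and isometrically on a closed Riemannian orbifold $\OO^n$, and put $d=n-k$. We identify the Lie algebra $\mathfrak t$ with a space of Killing fields. For $x\in\OO$, let $G_x$ be the compact group of all lifts of elements of $T_x$ to a chart centered at $x$, and let $V_x$ be the normal space to the orbit. By the slice theorem (see \cite{HaS,GKRW}), the exponential map identifies a neighborhood of the orbit with a neighborhood of the zero section in $T\times_{G_x}V_x$.

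Since $T$ is abelian, $G_x$ preserves the lifted Killing fields. Hence $G_x$ acts faithfully on $V_x$, and its identity component $G_x^0$ is a central torus. If $s=\dim T_x$, then $\dim V_x=d+s$, and faithfulness gives $s\leq d$. If $s=d$, then $V_x=\C^d$ and $G_x=T^d$, because $T^d$ is its own centralizer in $O(2d)$.

\begin{definition}[{\bf Characteristic Suborbifold}]
A {\em characteristic suborbifold} is a component $F$, of codimension two, of the zero set of some $K\in\mathfrak t$.
\end{definition}

Such an $F$ is closed, totally geodesic, and $T$-invariant. We scale $K=K_F$ so that it rotates the normal planes of $F$ with unit speed, and we fix its sign once and for all. Then $\lambda_F(e^{i\theta})=\exp(\theta K_F)$ defines a homomorphism $\lambda_F\colon S^1\to T$. Commuting skew-symmetric maps of rank two have equal or orthogonal images, and a Killing field is determined by its $1$-jet. Hence distinct characteristic suborbifolds have orthogonal normal planes wherever they meet.

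\subsection{Right-Angled Orbifolds}\label{s2.2}
Our orbit spaces will belong to the following class.

\begin{definition}[{\bf Right-Angled Orbifold}]
A {\em right-angled orbifold} is a closed Riemannian orbifold $Y^d$ with finitely many closed connected subsets, its {\em facets}, with the following property. A point lying on exactly $s$ facets has a chart with coordinates $(r,y)\in\R^s\times\R^{d-s}$ and local group $\{\pm1\}^s\times\Lambda$, where $\Lambda\subset O(d-s)$, in which these facets are $\{r_1=0\},\dots,\{r_s=0\}$. If $\Lambda$ is always trivial, we call $Y$ a {\em chamber}.
\end{definition}

The {\em faces} of $Y$ are $Y$ itself and the components of the intersections of facets. A face of dimension zero is a {\em vertex}. Facets meet orthogonally, and each face is totally geodesic and is again a right-angled orbifold. We write $Y^\circ$ for the orbifold with corners obtained by regarding the facets as boundary instead of as mirrors.

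A chamber is a manifold with corners that is {\em nice}, in the sense that each face of codimension $s$ lies in exactly $s$ facets. We give it the smooth structure with coordinates $x_i=r_i^2$ and $y$. By Schwarz's theorem \cite{Sc}, its smooth functions are then exactly the smooth invariant functions in the orbifold charts. A diffeomorphism locally satisfies $x_i'=x_iu_i$ with $u_i>0$ smooth, so it lifts to the charts by $r_i'=r_i\sqrt{u_i}$.

Corners can be smoothed by passing to the set where a product of defining functions of the facets is at least $\epsilon$. The result is therefore the same whether $r_i$ or $x_i$ is used as a coordinate. We need the following two results of Wiemeler and Davis, which are combined in the same way in \cite{W1}.

\begin{theorem}\label{WD}
Let $P$ be a compact nice manifold with corners, all of whose faces are diffeomorphic to disks after smoothing the corners.
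\begin{enumerate}
\item \cite[Proposition 4.5]{W1} If no two-dimensional face has more than four vertices, then $P$ has the face poset of a product
\begin{equation}\label{poly}
\prod_i\Sigma^{a_i}\times\prod_j\Delta^{b_j},\qquad a_i\geq2,\quad b_j\geq1.
\end{equation}
\item \cite[Theorem 4.2]{Da} If $P$ has the face poset of such a product, then it is diffeomorphic to that product.
\end{enumerate}
\end{theorem}

\subsection{Convexity in Non-negative Curvature}
We use the second Rauch theorem in the following form. In non-negative curvature, a normal Jacobi field with $J'(0)=0$ satisfies $|J(t)|\leq|J(0)|$ on an interval that depends only on an upper curvature bound, and equality forces $J$ to be parallel up to time $t$.

The next lemma is Theorem 1.10 of Cheeger and Gromoll \cite{CG}. We recall the argument, which is short in our setting.

\begin{lemma}\label{strip}
Let $F$ be a facet of a non-negatively curved right-angled orbifold, let $f=\dist(F,\cdot)$, and let $\gamma$ be a unit speed geodesic that misses $F$.
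\begin{enumerate}
\item The function $f\circ\gamma$ is concave. In particular, it is a constant $\ell$ if $\gamma$ is defined on $\R$.
\item In that case, let $w$ be a parallel field along $\gamma$ such that $w(0)$ is the unit initial vector of a minimal geodesic to $F$. Then $(t,u)\mapsto\exp(uw(t))$ is a totally geodesic isometric immersion of $\R\times[0,\ell]$, and its edge $u=\ell$ is a geodesic in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a minimal geodesic from $\gamma(0)$ to $F$. Extend the component of $\dot\gamma(0)$ normal to $\sigma$ to a parallel field $U$ along $\sigma$. It is tangent to the totally geodesic $F$ at the endpoint, so the second variation formula gives Part 1.

In Part 2, take $\dot\sigma(0)=w(0)$. By the first variation formula, $U(0)=\dot\gamma(0)$. For small $t$, the curve $u\mapsto\exp(tU(u))$ joins $\gamma(t)$ to $F$ and has length at most $\ell$ by the Rauch theorem. It is therefore a minimal geodesic, and the equality case gives a flat, totally geodesic rectangle. The range of $t$ is uniform, so we may iterate.
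\end{proof}

We call the edge $u=\ell$ a {\em projection} of $\gamma$ to $F$.

By Part 1, the distance to the union of the facets is concave on the interior of $Y^\circ$, and its positive superlevel sets are compact. This function takes the place of the Busemann function in the soul construction of \cite{CG}, which is carried out for orbifolds in \cite[Section 3]{KL}, and in the retraction of Sharafutdinov \cite{Sh}. At a boundary point, all minimal geodesics to the soul make an obtuse angle with the sum of the outer unit normals. The Soul Theorem thus takes the following form.

\begin{theorem}\cite{CG,KL,Sh}\label{soul}
Let $Y$ be a non-negatively curved right-angled orbifold with at least one facet. There is a closed, totally convex, totally geodesic suborbifold $S$ in the interior of $Y^\circ$ such that $Y^\circ$, after smoothing the corners, is diffeomorphic to the normal disk bundle of $S$. If $Y$ is a chamber, there is a $1$-Lipschitz retraction $Y\to S$ that is a homotopy equivalence.
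\end{theorem}

\section{The Proof of Theorem \ref{local}}\label{s3}

In this section $\OO$ is closed and non-negatively curved, with an effective isometric $T$-action. We begin with two lemmas on the distance to a characteristic suborbifold. The first is a form of the concavity that Grove and Searle \cite{GS} used in the orbit space. We need it along geodesics that may run inside the singular strata, so we give a direct proof.

\begin{lemma}\label{concave}
Let $F$ be a characteristic suborbifold, $K=K_F$, and $f=\dist(F,\cdot)$. If $\gamma$ is a geodesic in $\OO\setminus F$ perpendicular to $K$, then $f\circ\gamma$ is concave.
\end{lemma}

\begin{proof}
Let $\sigma\colon[0,\ell]\to\OO$ be a unit speed minimal geodesic from $F$. For $0<t<\ell$, let $B(t)$ be the shape operator of the tube about $F$ at $\sigma(t)$. On this interval
\[
B'+B^2+R=0,\qquad BK=K',\qquad K\neq0,
\]
where $R\geq0$ is the Jacobi operator. The unit field $E=K/|K|$ extends smoothly to $t=0$, with $E'(0)=0$. Since $F$ is totally geodesic of codimension two, we have $B=t^{-1}E\otimes E+O(t)$.

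Any vector at $\sigma(t)$ perpendicular to $\dot\sigma$ and $E$ extends to a field $U$ that stays perpendicular to both and solves $U'=-\langle U,E'\rangle E$. As $\langle U,E'\rangle=\langle BU,E\rangle$, we find
\[
\langle BU,U\rangle'=-|BU|^2-\langle RU,U\rangle-2\langle BU,E\rangle^2\leq0 .
\]
Moreover, $\langle BU,U\rangle\to0$ as $t\to0$. Hence, at every interior point of a minimal geodesic from $F$, the function $f$ has a smooth upper support function whose Hessian is non-positive on $K^\perp$. The remaining points form a null set.

Concavity is local, so we now work in a chart that misses $F$. There $f$ is semiconcave. The vectors $v\perp K(x)$ based at points with $K(x)\neq0$ form a manifold $\mathcal H$, which submerses onto $\{K\neq0\}$. The geodesic flow preserves $\langle v,K\rangle$, and $K$ has isolated zeros along any geodesic that starts in $\mathcal H$. By Fubini's theorem, almost every such geodesic avoids the null set at almost all times. Along it, $f$ is semiconcave with second derivative non-positive almost everywhere, so $f$ is concave.

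It remains to see that every $v\perp K(x)$ lies in the closure of $\mathcal H$. If $K(x)=0$, choose $w$ with $0\neq\nabla_wK\perp v$. By skew-symmetry, $w=v$ works if $\nabla_vK\neq0$, and otherwise any $w$ with $\nabla_wK\neq0$ works. Approaching $x$ from the direction $w$ gives vectors in $\mathcal H$ that converge to $v$.
\end{proof}

\begin{lemma}\label{obtuse}
Let $F_1\neq F_2$ be characteristic suborbifolds and let $x\notin F_1\cup F_2$. If $w_i$ is the unit initial vector of any minimal geodesic from $x$ to $F_i$, then $w_i\in V_x$ and $\langle w_1,w_2\rangle\leq0$.
\end{lemma}

\begin{proof}
Let $\sigma(t)=\exp(tw_1)$ reach $F_1$ at time $\ell$. It is perpendicular to $F_1$, and hence to all orbits. So $w_1\in V_x$, and likewise $w_2\in V_x$.

We claim that $\sigma([0,\ell])$ misses $F_2$. If $\sigma(\ell)\in F_2$, then $\dot\sigma(\ell)$ lies in the normal plane of $F_1$, which is tangent to $F_2$. If $\sigma(t)\in F_2$ with $0<t<\ell$, then the $F_1$-Jacobi field $K_{F_2}$ vanishes at a point that is not focal, so it vanishes along $\sigma$. In both cases $\sigma\subset F_2$, contrary to $x\notin F_2$.

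The element $\lambda_{F_1}(-1)$ takes $\sigma(\ell-t)$ to $\sigma(\ell+t)$. Thus $h=\dist(F_2,\sigma(\cdot))$ is positive on $[0,2\ell]$ and symmetric about $\ell$. It is concave by Lemma \ref{concave}, so it is non-decreasing on $[0,\ell]$. The first variation formula gives $h(t)\leq h(0)-t\langle w_1,w_2\rangle+o(t)$, and the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
We use induction on $d$. For $d=0$ all slices are zero. Let $d\geq1$, and let $X$ be the set of points at which the conclusion fails. All slice representations of $T^s\times\Lambda$ on $\C^s\oplus\R^{d-s}$ are again of this form, so $X$ is closed. Let $x_0$ be a point with $\dim T_{x_0}=d$, and let $F_1,\dots,F_d$ be the characteristic suborbifolds through $x_0$.

\medskip
\noindent{\bf Step 1}: The set $X$ misses each $F_i$.
\smallskip

After we make both the orbifold and the action effective, $F_i$ is a closed, non-negatively curved orbifold with an isotropy-maximal action of cohomogeneity $d-1$. For $x\in F_i$, write $V_x=\C\oplus V'$, where $\C$ is the normal plane of $F_i$. The group $G_x$ contains and centralizes the circle of rotations of $\C$. Hence $G_x=S^1\times G'$ with $G'\subset O(V')$, and $(G',V')$ is the slice representation of $F_i$ at $x$. By induction, $x\notin X$.

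\medskip
Now suppose that $x\in X$, and write $G=G_x$ and $V=V_x$. For each $i$, let $w_i\in V$ be the unit initial vector of a minimal geodesic from $x$ to $F_i$.

\medskip
\noindent{\bf Step 2}: Each $w_i$ is perpendicular to the fixed subspace $V^G$.
\smallskip

Let $0\neq v\in V^G$. The geodesic $\gamma(t)=\exp(tv)$ is perpendicular to all orbits. For any $t_0$ and all $t\neq t_0$ close to it, on either side, the slice representation at $\gamma(t)$ is that of the linear action of $G_{\gamma(t_0)}$ at the vector $\dot\gamma(t_0)$. So the slice representation is constant along $\gamma$ outside a discrete set of times. Since $G$ fixes $v$, this constant representation is $(G,V)$. As $X$ is closed, $\gamma(\R)\subset X$.

By Step 1 and Lemma \ref{concave}, the distance from $F_i$ is bounded and concave along $\gamma$, and therefore constant. The first variation formula, applied to $\pm v$, gives $w_i\perp v$.

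\medskip
\noindent{\bf Step 3}: The conclusion of the theorem holds at $x$.
\smallskip

For $g\in G$, the vector $gw_i$ is also the initial vector of a minimal geodesic to $F_i$. If $i\neq j$, then Lemma \ref{obtuse} and Step 2 give
\[
\langle gw_i,w_j\rangle\leq0\quad\text{for all }g\in G,\qquad\int_G\langle gw_i,w_j\rangle\,dg=0 .
\]
Hence $\langle gw_i,w_j\rangle=0$ for all $g$. The spans $W_i$ of the orbits $Gw_i$ are thus $d$ non-zero, mutually orthogonal, $G$-invariant subspaces. Write $V=W_0\oplus W_1\oplus\cdots\oplus W_d$ as an orthogonal sum.

The torus $G^0$, of dimension $s$, acts faithfully, so $s\leq\sum_{i\geq0}\lfloor\frac12\dim W_i\rfloor$. Since $\dim V=d+s$, we obtain
\[
d\geq\sum_{i=0}^d\left\lceil\tfrac12\dim W_i\right\rceil .
\]
This forces $W_0=0$ and $\dim W_i\in\{1,2\}$, with exactly $s$ summands of dimension two. So $G^0$ is the full torus $T^s$ of rotations of these summands. The group $G$ centralizes $T^s$ and preserves each $W_i$, and therefore
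\[
T^s\subset G\subset T^s\times\{\pm1\}^{d-s}.
\]
This contradicts $x\in X$, so $X$ is empty.
\end{proof}

\section{The Proof of Theorem \ref{quotient}}\label{s4}

We first check that $\OO/T$ is a right-angled orbifold. By Theorem \ref{local}, it has charts $\R^s\times\R^{d-s}\subset V_x$ with local groups $\{\pm1\}^s\times\Lambda$. Along such a chart, the Killing field that rotates $z_i$ is $r_i\,\partial/\partial(\operatorname{Im}z_i)$. The tangent spaces of the principal orbits therefore extend to a smooth distribution transverse to the chart, and the quotient metric is smooth. It is non-negatively curved by O'Neill's formula and continuity. The facets are the images of the characteristic suborbifolds, and an orbit with isotropy of dimension $d$ is a vertex.

For the rest of this section, $Y$ is any non-negatively curved right-angled orbifold with a vertex. We show in three steps that $Y$ satisfies the conclusion of Theorem \ref{quotient}. We first cover $Y$ by a chamber, then split the chamber, and finally identify the deck group.

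\subsection{Step 1 of the Proof of Theorem \ref{quotient}}
Call a non-constant geodesic defined on $\R$ {\em trapped} if it is contained in every facet that it meets.

\begin{lemma}\label{trapped}
In a non-negatively curved right-angled orbifold, the following hold:
\begin{enumerate}
\item If a trapped geodesic misses a facet $F$, then its projections to $F$ are trapped in $F$.
\item If there is a vertex, then there is no trapped geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{strip}, and suppose that the projection meets a facet $F'\neq F$ at time $t_0$. The segment $u\mapsto\exp(uw(t_0))$ is normal to $F$ at its endpoint, so it is tangent to $F'$ and lies in $F'$. Then $\gamma$ meets $F'$, and hence lies in $F'$. The parallel field $w$ is tangent to $F'$ at $t_0$, and therefore at all times. Thus the whole strip lies in $F'$, which proves Part 1.

Part 2 follows by induction on the dimension, starting from dimension zero. Let $F$ be a facet that contains a vertex. A trapped geodesic either lies in $F$ or misses $F$, and in both cases we obtain a trapped geodesic of $F$.
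\end{proof}

\begin{proposition}\label{disks}
Every face $Q$ of $Y$ contains a vertex, and $Q^\circ$ is diffeomorphic, after smoothing the corners, to the quotient of a disk by a finite linear group.
\end{proposition}

\begin{proof}
If $\dim Q>0$, then by Lemma \ref{trapped} a geodesic of $Q$ meets a facet of $Y$ that does not contain $Q$. So $Q$ has a proper face, and by repeating this we reach a vertex. Lemma \ref{trapped} now applies to $Q$. A soul of positive dimension would carry a trapped geodesic, so the soul of $Q$ is a point, and Theorem \ref{soul} gives the result.
\end{proof}

It follows that the universal orbifold cover of $Y^\circ$ is a chamber $P$. Its deck group $\Gamma$ is finite and fixes the point $o\in P$ over the soul. The facets of $P$ are the components of the preimages of the facets of $Y$.

By Proposition \ref{disks}, applied to $P$, all faces of $P$ are disks. A two-dimensional face has non-negative curvature, geodesic sides, and right angles, so it has at most four vertices by the Gauss--Bonnet theorem. By Theorem \ref{WD}, the face poset of $P$ is that of a product as in Display \eqref{poly}.

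\subsection{Step 2 of the Proof of Theorem \ref{quotient}}
We now show that this combinatorial splitting is metric. For a simplex factor, whose facets have no common point, such splittings are due to W\"orner \cite{Wo}; see also Fang and Grove \cite{FG}. We need the factors $\Sigma^a$ as well. Our argument adapts those of Strake \cite{St}, Yim \cite{Yi}, and Perelman \cite{Pe} for souls of open manifolds, and that of Walschap \cite{Wa} for flat foliations.

\begin{proposition}\label{split}
Let $P$ be a non-negatively curved chamber with the face poset of $Q_1\times Q_2$, where $Q_1$ and $Q_2$ are products as in Display \eqref{poly}. Then $P$ splits correspondingly as a Riemannian product of two chambers.
\end{proposition}

\begin{proof}
We use induction on $\dim P$, and we may assume that both factors have positive dimension. The faces of $P$ are disks, so $P$ and $Q_1\times Q_2$ are regular cell complexes with the same face poset. We identify them by a face-preserving homeomorphism. A facet is of {\em type} $i$ if it comes from a facet of $Q_i$.

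Let $\{\pm1\}^{e}$ have one generator for each of the $e$ facets. Gluing the copies $P\times\{\pm1\}^e$ along the corresponding facets gives a closed, connected, non-negatively curved Riemannian manifold $M$. Let $W\subset M$ be the union of the copies obtained from $P$ by reflections of type $1$. It is a chamber, and the reflections of type $2$ fold $M$ onto $W$ by a $1$-Lipschitz map.

Fix a vertex $v$ of $Q_2$, and let $N\subset W$ be the union of the copies of $Q_1\times\{v\}$. This is a closed, connected, totally geodesic submanifold of $M$. The unit normals of the facets that contain it form a parallel normal frame. Since $W$ is homeomorphic to $N\times Q_2$, the inclusion $N\subset W$ is a homotopy equivalence.

\medskip
\noindent{\bf Claim 1}: There is a $1$-Lipschitz map $\pi\colon M\to N$ with $\pi|_N$ homotopic to the identity.
\smallskip

Let $F$ be a facet of $W$ that contains $N$. By induction, $F=N\times D$ isometrically, where $D$ is a chamber with a vertex, possibly a point. Let $S$ be the soul of $W$. It is a closed manifold homotopy equivalent to $N$, so $\dim S=\dim N$. By Lemma \ref{strip}, the distance to $F$ has a constant value $\ell$ on $S$. Fix a minimal geodesic from a point $p\in S$ to $F$, ending at $(p',y)\in N\times D$.

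Applying Lemma \ref{strip} to each piece in turn, we project every broken geodesic in $S$ that starts at $p$ to a broken geodesic in $F$ that starts at $(p',y)$. By Part 1 of Lemma \ref{trapped}, each projected piece extends to a trapped geodesic of $F$. By Part 2, its $D$-component is constant. So the projection lies in $N\times\{y\}$.

At the endpoints of a path and its projection, parallel transport along the connecting segment therefore maps $TS$ isometrically into $TN$. It is onto, since the dimensions agree. Hence every broken geodesic in $N\times\{y\}$ that starts at $(p',y)$ is such a projection.

Let $\nu$ be the inner unit normal of $F$, and put $\phi(z)=\exp_{(z,y)}(\ell\nu)$ for $z\in N$. This smooth map takes each projection back to the original path, so it is a local isometry $N\to S$. The connecting segments, together with a path in $D$, give a homotopy in $W$ from $\phi$ to the inclusion of $N$. Thus the covering $\phi$ is a homotopy equivalence, and so it is an isometry. The composition of the folding map, the retraction of Theorem \ref{soul}, and $\phi^{-1}$ is the required map $\pi$.

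\medskip
Let $\psi\colon N\to M$ be any $1$-Lipschitz map with $\pi\psi$ homotopic to the identity. Then $\pi\psi$ is surjective, and a surjective $1$-Lipschitz self-map of a compact metric space is an isometry. So $\psi$ preserves distances, and it is a totally geodesic isometric embedding. We call $\psi(N)$ a {\em leaf} if, in addition, it has a parallel normal frame. For example, $N$ is a leaf.

\medskip
\noindent{\bf Claim 2}: The leaves cover $M$, and their tangent spaces form a parallel distribution.
\smallskip

Let $\psi(N)$ be a leaf and let $\xi$ be a sufficiently short parallel normal field. The map $\exp\xi\colon N\to M$ is homotopic to $\psi$, and it is $1$-Lipschitz by the Rauch theorem. So it is isometric. By the equality case, the Jacobi fields along $t\mapsto\exp(t\xi)$ with $J(0)$ tangent to the leaf and $J'(0)=0$ are parallel. They are then orthogonal to the Jacobi fields $I$ with $I(0)=0$ and $I'(0)$ normal to the leaf, because $\langle I',J\rangle-\langle I,J'\rangle$ vanishes identically.

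In Fermi coordinates $N\times B_\epsilon$, the metric therefore has the form $g_N+g_z$, where $g_z$ is a metric on the ball $B_\epsilon$ that depends on $z\in N$. Along a geodesic of a slice $N\times\{\xi\}$, the shape operators $C$ of the balls $\{z\}\times B_\epsilon$ are defined for all time and satisfy $C'+C^2\leq0$. Any non-zero symmetric solution of this inequality blows up in finite forward or backward time, so $C=0$. Thus $g_z$ is independent of $z$. The neighborhood is a Riemannian product, and all of its slices are leaves.

The union of the leaves is therefore open. It is also closed. Indeed, a sequence of totally geodesic isometric embeddings of $N$ has a smoothly convergent subsequence, and the homotopy class and the parallel normal frames pass to the limit. So the leaves cover $M$.

Finally, suppose that two leaves meet at a point $z$. The map $\pi$ is an isometry on each. Take a short geodesic of $N$ with midpoint $\pi(z)$, and lift one half of it to each leaf. The resulting path is minimizing because $\pi$ is $1$-Lipschitz, so it has no corner. Hence the two leaves have the same tangent space at $z$. The distribution is thus well defined, and it is parallel by the local product structure. This proves Claim 2.

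\medskip
Call this distribution $\mathcal D$. The unit normal of a facet of $P$ is parallel along that facet. A facet of type $1$ meets $N$, where its normal lies in $\mathcal D$, so its normal lies in $\mathcal D$ everywhere. At each vertex the normals of type $1$ then span $\mathcal D$, so the normals of type $2$ lie in $\mathcal D^\perp$.

By de Rham's theorem, the universal cover of $M$ splits as $M_1\times M_2$, with $M_1$ tangent to $\mathcal D$. Each lifted reflection hypersurface has the form $H_1\times M_2$ or $M_1\times H_2$, according to its type. The closure of a component of their complement is therefore a product. It is isometric to $P$, since $P$ is simply connected.
\end{proof}

\subsection{Step 3 of the Proof of Theorem \ref{quotient}}

\begin{proof}[{\bf Proof of Theorem \ref{quotient}}]
By Steps 1 and 2, we have $Y=P/\Gamma$ and $P=P_1\times\cdots\times P_m$ isometrically, where each $P_i$ has the face poset of a simplex or of some $\Sigma^a$ with $a\geq2$.

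An element $g\in\Gamma$ takes each facet to itself or to a disjoint facet, since both are components of the preimage of one facet of $Y$. Two facets of $P$ are disjoint only if they come from the two ends of an interval factor. So $g$ preserves the set of facets that belong to each factor. At a vertex, the normals of these facets span the parallel distribution $TP_i$. Hence $g=g_1\times\cdots\times g_m$, where $g_i$ is an isometry of $P_i$ that preserves every facet if $\dim P_i\geq2$.

An isometry that fixes a vertex and each facet through it is the identity. Thus $\Gamma$ acts trivially on simplex factors of dimension at least two. On any other factor, it acts either trivially or through a single involution $\tau$ that exchanges the two vertices. If it acts trivially on $P_i$, then Proposition \ref{disks} and Theorem \ref{WD} give the required diffeomorphism. In this case we regard an interval as $\Delta^1$.

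Suppose that $\Gamma$ acts on $P_i$ through $\tau$. If $P_i$ is an interval, we regard it as $\Sigma^1$, and $\tau$ is the standard reflection. Otherwise $P_i$ has the face poset of $\Sigma^a$ with $a\geq2$. Then $\tau$ reverses each edge and fixes the inner normals at its midpoint. So its fixed point set has a component $F_0$ that is a hypersurface, and $F_0$ meets the facets orthogonally.

Since $P_i$ is simply connected, $F_0$ separates it into two halves. These are exchanged by $\tau$, so $F_0$ is the whole fixed point set. The same argument applies in every face of positive dimension. It follows that $P_i/\tau$, with $F_0$ as an additional facet, is a chamber with the face poset of $\Delta^a$.

By Proposition \ref{disks} and Theorem \ref{WD}, this chamber is diffeomorphic to $\Delta^a$, which is the quotient of $\Sigma^a$ by its standard reflection. After permuting the facets of $\Delta^a$, we may assume that $F_0$ corresponds to the mirror of that reflection. As noted in Section \ref{s2.2}, the diffeomorphism lifts smoothly across mirrors. This gives a diffeomorphism $P_i\to\Sigma^a$ that takes $\tau$ to the standard reflection.
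\end{proof}

\section{The Proofs of Theorem \ref{main} and Corollaries \ref{rank} and \ref{quasi}}\label{s5}

It remains to recover $\OO$ from its orbit space. We do this with cross-sections, as in the smooth classification of locally standard actions on manifolds in \cite{W2}, while keeping track of the local groups and of $\Gamma$.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Theorem \ref{quotient}, we have $\OO/T=P/\Gamma$, and there is a $\Gamma$-equivariant diffeomorphism $\Psi\colon P\to\ZZ/T^q$, with $\ZZ$ as in Display \eqref{Z} and $\Gamma\subset\{\pm1\}^r$. By our convention on interval factors, the complex coordinates of $\ZZ$ correspond bijectively to the $\Gamma$-orbits of facets of $P$, that is, to the characteristic suborbifolds of $\OO$. The homomorphisms $\lambda_F$ therefore define a homomorphism $\lambda\colon T^q\to T$.

Let $\widehat\OO\to\OO$ be the pullback of the orbifold covering $P\to P/\Gamma$. Locally it is given by copies of $T\times_{G_x^0}V_x\to T\times_{G_x}V_x$. It carries commuting actions of $T$ and $\Gamma$, with $\widehat\OO/\Gamma=\OO$ and $\widehat\OO/T=P$. By Theorem \ref{local}, it is covered by equivariant charts with values in
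\[
T\times_{T^s}(\C^s\times\R^{d-s}),
\]
where $T^s$ maps to $T$, with finite kernel, by the relevant $\lambda_F$. We call these charts {\em standard}. Each has the cross-section $(r,y)\mapsto[1,r,y]$, with $r_i\geq0$. Where $z_i\neq0$, we may use $|z_i|$ as a real coordinate, and this gives a standard chart with the same cross-section.

By equivariance and Schwarz's theorem, a change of standard charts near an orbit has the form
\[
[t,z,y]\longmapsto[t\theta,\,z_1h_1,\dots,z_sh_s,\,y'],
\]
where $\theta\in T$, $h_i\in\C\setminus\{0\}$, and $y'$ are smooth functions of $|z_1|^2,\dots,|z_s|^2$, and $y$. The arguments of the $h_i$ can be absorbed into $\theta$, so we may take $h_i>0$. Thus the cross-sections of two standard charts differ by a smooth $T$-valued function on an open subset of $P$. Conversely, multiplying a standard chart by such a function gives a standard chart.

These functions form a cocycle on $P$, which is trivial because $P$ is contractible. Hence there is a global cross-section $\varsigma\colon P\to\widehat\OO$ that is locally the cross-section of a standard chart.

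We next adapt $\varsigma$ to $\Gamma$. The group $\Gamma$ takes standard charts to standard charts, so
\[
g\,\varsigma(g^{-1}p)=c_g(p)\,\varsigma(p)
\]
for smooth maps $c_g\colon P\to T$. These satisfy $c_{gh}(p)=c_g(p)c_h(g^{-1}p)$. Since $\Gamma$ fixes $o$, the map $\chi(g)=c_g(o)$ is a homomorphism. Write $c_g=\chi(g)\exp\tilde c_g$, where $\tilde c_g\colon P\to\mathfrak t$ is the unique lift that vanishes at $o$. The $\tilde c_g$ satisfy the same cocycle identity additively, so their average $\mu$ over $\Gamma$ satisfies
\[
\mu(p)=\tilde c_g(p)+\mu(g^{-1}p).
\]
After replacing $\varsigma$ by $(\exp\mu)\,\varsigma$, we have
\begin{equation}\label{section}
g\,\varsigma(p)=\chi(g)\,\varsigma(gp)\qquad\text{for all }g\in\Gamma\text{ and }p\in P .
\end{equation}

Let $\varsigma_0\colon\ZZ/T^q\to\ZZ$ be the cross-section whose complex coordinates are real and non-negative. Define
\[
\Phi\colon\widehat\OO\longrightarrow T\times_{T^q}\ZZ,\qquad\Phi\big(t\,\varsigma(p)\big)=\big[t,\varsigma_0(\Psi(p))\big].
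\]
Corresponding orbits have the same isotropy group, so $\Phi$ is a $T$-equivariant bijection. Locally, $\Psi$ is given by $x_i'=x_iu_i(x,y)$ and $y'=y'(x,y)$, with $u_i>0$. In standard charts adapted to the two cross-sections, $\Phi$ is then
\[
[t,z,y]\longmapsto[t,\,z_1\sqrt{u_1},\dots,z_s\sqrt{u_s},\,y'],\qquad x_i=|z_i|^2 .
\]
This map is induced by a smooth $T^s$-equivariant map, and the same is true of its inverse. So $\Phi$ is a diffeomorphism of orbifolds.

Finally, define $\varphi\colon A=T^q\times\Gamma\to T$ by $\varphi(a,g)=\lambda(a)\chi(g)^{-1}$. Its kernel acts almost freely on $\ZZ$, because $\lambda$ has finite kernel on each isotropy group of $T^q$. By Display \eqref{section}, $\Phi$ takes the action of $g\in\Gamma$ to $[t,z]\mapsto[t\varphi(g)^{-1},gz]$. It therefore descends to a $T$-equivariant diffeomorphism $\OO\to T\times_A\ZZ$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{rank}}]
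The linear model is the quotient of the simply connected manifold $\mathfrak t\times\ZZ$ by the proper, almost free action of the abelian group
\[
\widetilde A=\{(u,a)\in\mathfrak t\times A:\exp u=\varphi(a)\}.
\]
Hence $\pi_1^{\mathrm{orb}}(\OO)\cong\pi_0(\widetilde A)$ is abelian, and there is an exact sequence
\[
\Z^q\xrightarrow{\ \lambda_*\ }\Z^k\longrightarrow\pi_1^{\mathrm{orb}}(\OO)\longrightarrow\Gamma\longrightarrow1 .
\]
So $k-b_1(\OO)$ is the rank of $\lambda_*$, which is at most $q$. Moreover,
\[
2d-q=\sum_i a_i+\sum_j(b_j-1)\geq0,\qquad 2n-3k=2d-k .
\]
This proves Part 1.

If $b_1(\OO)=0$, then $\varphi$ is onto. Thus $T\times_A\ZZ=\ZZ/H$ and $k=q-\dim H$, which gives Part 2. If $\pi_1^{\mathrm{orb}}(\OO)\cong\pi_0(H)$ is trivial, then $H$ is a torus and $\Gamma$ is trivial. A factor $S^2$ arose only from an interval on which $\Gamma$ acts non-trivially, and Part 3 follows.
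\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{quasi}}]
The Ricci curvature is non-negative and somewhere positive, so $b_1(\OO)=0$ by Bochner's argument. In particular, $\OO$ is not a torus, and $d\geq1$.

The curvature is positive on an open set, which contains points of principal orbits. If $P$ had two or more factors, then $\OO/T$ would have a flat plane at every regular point, contrary to O'Neill's formula. So $\ZZ$ is a single sphere, and $\OO$ is equivariantly diffeomorphic to $\ZZ/H$. A torus that acts linearly and almost freely on a sphere is trivial or a circle, and in the second case the quotient is a weighted complex projective space. Applying this to the identity component of $H$ completes the proof.
\end{proof}

\end{document}
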